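\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\zA}{z_{\mathrm{ADM}}}

\title[Vacuum slices with round, off-center CMC-leaves]{Vacuum slices with round, off-center CMC-leaves\\ and divergent center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cederbaum and Nerz showed that the ADM- and the coordinate CMC-center of mass of an asymptotically Schwarzschildean initial data set can both diverge, even in vacuum. We give a direct proof. A large off-center coordinate sphere in the static slice of the Schwarzschild spacetime acquires exactly constant mean curvature if the slice is tilted along it by a small explicit angle. Tilting along a sequence of spheres gives a vacuum slice whose CMC-foliation contains these very spheres, and their centers can be chosen freely. No perturbation analysis of the leaves and no comparison theorem between the two centers is needed. The same construction gives unbounded centers, in vacuum, at every order of decay between $1$ and $2$. We also recover the examples with prescribed center of mass.
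\end{abstract}
\maketitle

\section{Introduction and general considerations}\label{intro}
A star or a black hole far away from all other matter is modeled in general relativity by an asymptotically flat slice of a spacetime. Such a system has a total mass, and one would like to say where this mass is located. Even for a single black hole at rest, the usual answers can fail to exist. This note gives a short geometric proof of that fact.

\subsection{Two centers of mass}
The \emph{ADM-center of mass} is a limit of flux integrals over large coordinate spheres. It goes back to Arnowitt, Deser, and Misner \cite{ADM}, Regge and Teitelboim \cite{RT}, and Beig and \'O Murchadha \cite{BOM}. The \emph{coordinate CMC-center of mass} of Huisken and Yau \cite{HY} is the limit of the Euclidean centers of the stable constant mean curvature (CMC) spheres that foliate a neighborhood of infinity. Both limits exist if the metric differs from the Schwarzschild metric $g_m$ of mass $m>0$ by terms decaying at a rate better than $r^{-2}$. The rate $r^{-2}$ is called \emph{critical}.

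\subsection{Systems with divergent center of mass}
The main result of Cederbaum and Nerz \cite{CN} is that both limits can fail to exist at the critical rate, and that this happens on a bounded graph $\{t=T(x)\}$ in the Schwarzschild spacetime. They compute the flux integrals for $T=\sin(\ln r)+u\cdot x/r$. They then pass to the CMC-center through a theorem of Nerz \cite{Ne13}, by which one center converges if and only if the other does. A second family in \cite{CN} consists of Riemannian metrics that are not required to solve the constraint equations. It relies on an evolution formula for the leaves, also from \cite{Ne13}, and has unbounded centers at the rates $r^{-1-\ve}$ with $\frac12<\ve<1$.

Chan and Tam \cite{CT} independently found conformally flat examples. These are not vacuum, and their CMC-centers are obtained from a comparison theorem of Huang \cite{Hu}. The graphical example was analyzed further by Cederbaum and Sakovich \cite[Sec.~9]{CS}; see \cite{CM} for a recent survey. In all of these arguments, the leaves are unknown surfaces whose position has to be extracted from a perturbation analysis of the CMC-equation.

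\subsection{Choosing the leaves first}
We keep the idea of \cite{CN} to use graphs in the Schwarzschild spacetime, but we choose the leaves before the slice. If the slice $\{t=0\}$ is tilted with slope $v$ along a surface, the mean curvature of that surface is divided by $\sqrt{1-v^2}$. One can thus make any positive mean curvature constant by solving an algebraic equation for $v$. For a coordinate sphere of radius $\sigma$ whose center is a bounded distance from the origin, a slope of order $1/\sigma$ suffices. The metric then changes at order $\sigma^{-2}$, which is the critical rate.

We do this along the spheres of radius $4^k$ about an arbitrary bounded sequence of points $a_k$. The spheres turn out to be stable, so they are leaves, and their centers are exactly the $a_k$. Taking $a_k=(-1)^ku$ proves the result of Cederbaum and Nerz, with a graph function different from theirs. The precise statement is Theorem~\ref{main}. It covers all rates $r^{-1-\ve}$ with $0<\ve\le1$, always in vacuum. Its proof quotes only the existence and uniqueness theorem that defines the CMC-foliation and the eigenvalue estimate of Lichnerowicz.

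The ingredients are familiar, although we have not seen them combined in this way. The behavior of mean curvature under tilting is standard and underlies \cite{CS}. Controlling mean curvature through the length of the normal is in the spirit of Bartnik's quasi-spherical metrics \cite{Ba}. The expansion in Lemma~\ref{sphere} appears in \cite{Ye,Hu}, and the stability argument is that of \cite{HY}. Perturbations placed on a sequence of distant annuli are used by Brendle and Eichmair \cite{BE} and by Eichmair and Koerber \cite{EKW}.

\subsection{Systems with prescribed center of mass}
Cederbaum and Nerz also construct critically decaying examples with any given center. For completeness, we verify the vacuum version of this statement in the last section. There we use their ansatz and a special case of the balancing argument of Ye \cite{Ye} and Huang \cite{Hu}. That section plays no role in the proof of Theorem~\ref{main}.

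\medskip
\textbf{Structure of the paper.} Section~\ref{notation} fixes the notation, and Section~\ref{centers} recalls the two centers of mass. Section~\ref{divergent} contains the construction and the main theorem. Prescribed centers are treated in Section~\ref{prescribed}.

\section{Notation and decay conditions}\label{notation}
We write $r=|x|$ on $\R^3$, $\delta$ for the Euclidean metric, $\Sph$ for the unit sphere, and $S_\sigma(a)=\{a+\sigma n: n\in\Sph\}$. The operators $\nabla$ and $\Delta$ and all integrals are Euclidean. Round spheres have positive mean curvature. We will use
\begin{equation}\label{moments}
\int_{\Sph}n\,dA=0,\qquad \int_{\Sph}(a\cdot n)\,n\,dA=\frac{4\pi}3\,a .
\end{equation}

\begin{notation}
A function or tensor field is $\Oo_l(r^s)$ if its partial derivatives of each order $j\le l$ are bounded by $Cr^{s-j}$. It is $\Oo_\infty(r^s)$ if this holds for every $l$. A family of functions on $\Sph$ depending on a large parameter $\sigma$ is $\Oo_\infty(\sigma^s)$ if its $C^l$-norms are bounded by $C_l\sigma^s$ for every $l$.
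\end{notation}

\begin{definition}[Schwarzschild spacetime]
For $m>0$ and $r>m/2$, let
\[
\phi=1+\frac m{2r},\qquad N=\frac{1-\frac m{2r}}{1+\frac m{2r}},\qquad g_m=\phi^4\delta,\qquad \mathfrak g=-N^2dt^2+g_m .
\]
A metric $g$ is \emph{asymptotically Schwarzschildean of order $1+\ve$}, where $\ve>0$, if $g=g_m+\Oo_\infty(r^{-1-\ve})$. Its ADM-mass is then $m$.
\end{definition}

In the coordinates $x$, the metric induced by $\mathfrak g$ on a graph $\{t=T(x)\}$ is
\begin{equation}\label{graph}
g=g_m-N^2\,dT^2 .
\end{equation}
Since $\mathfrak g$ is Ricci-flat, every spacelike graph, with its induced metric and second fundamental form, solves the vacuum constraint equations.

\section{The two centers of mass}\label{centers}
Let $g$ be asymptotically Schwarzschildean.

\begin{definition}[ADM-center of mass]
With $n=x/r$ and summation over repeated indices, let
\begin{gather*}
U[g]_i=(\partial_jg_{jl}-\partial_lg_{jj})\,n_l\,x_i-g_{ij}n_j+g_{jj}n_i,\\
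\zA(\sigma)=\frac1{16\pi m}\int_{S_\sigma(0)}U[g]\,dA .
\end{gather*}
The \emph{ADM-center of mass} is $\lim_{\sigma\to\infty}\zA(\sigma)$, if this limit exists.
\end{definition}

The integrand is linear in $g$. By symmetry, $g_m$ contributes nothing to the integral, and a term of size $\Oo_1(\sigma^{-s})$ contributes $\Oo(\sigma^{2-s})$. For any function $F$, the product rule gives
\begin{equation}\label{flux}
U[-dF^2]=\big(\nabla^2F(\nabla F,n)-\Delta F\,\partial_nF\big)\,x+\partial_nF\,\nabla F-|\nabla F|^2n .
\end{equation}

Consider a closed CMC-surface with unit normal $\nu$ and second fundamental form $A$. It is \emph{stable} if the Dirichlet energy of every function $f$ with mean zero is at least the integral of $(|A|^2+\Ric(\nu,\nu))f^2$, both taken in the induced metric. In particular, it is stable if the first nonzero eigenvalue $\lambda_1$ of its Laplacian satisfies $\lambda_1\ge|A|^2+\Ric(\nu,\nu)$ everywhere.

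\begin{theorem}[The CMC-foliation]\label{foliation}
Let $g$ be asymptotically Schwarzschildean of order $1+\ve$ with $m>0$. A neighborhood of infinity has a foliation by stable CMC-spheres with the following property. If $s$ is sufficiently large, every stable CMC-sphere that lies in $\{s<r<4s\}$ and encloses $S_s(0)$ is a leaf.
\end{theorem}

For $\ve=1$, this is due to Huisken and Yau \cite{HY}. For general $\ve$, it follows from results of Metzger \cite{Me}, Ma \cite{Ma}, and Nerz \cite{Ne15}; see \cite[Thms~1 and~2]{EK}. The statement concerns only the asymptotic end, so the interior may be filled in arbitrarily.

\begin{definition}[Coordinate CMC-center of mass]
The \emph{Euclidean center} of a closed surface $\Sigma\subset\R^3$ is $|\Sigma|^{-1}\int_\Sigma x\,dA$. The \emph{coordinate CMC-center of mass} is the limit of the Euclidean centers of the leaves as these tend to infinity, if this limit exists.
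\end{definition}

\section{Divergent examples by tilting the static slice}\label{divergent}
We begin with the effect of a tilt and with the mean curvature that has to be corrected.

\begin{lemma}[Tilting]\label{tilt}
Let $S\subset\{t=0\}$ be a surface with unit normal $\nu_0$ and second fundamental form $A_0$ with respect to $g_m$. Suppose that $T$ vanishes on $S$ and that $v=N\,dT(\nu_0)$ satisfies $|v|<1$ there. Then the second fundamental form of $S$ in the graph of $T$ is $A=A_0/\sqrt{1-v^2}$.
\end{lemma}

\begin{proof}
The slice $\{t=0\}$ is totally geodesic. Hence the vector-valued second fundamental form of $S$ in the spacetime is $-A_0\,\nu_0$. The unit normal of $S$ within the graph is $\nu=(\nu_0+vN^{-1}\partial_t)/\sqrt{1-v^2}$. Therefore $A=\mathfrak g(\nu_0,\nu)\,A_0=A_0/\sqrt{1-v^2}$.
\end{proof}

\begin{lemma}[Off-center spheres]\label{sphere}
Let $0<\ve\le1$ and $a=\Oo(\sigma^{1-\ve})$ as $\sigma\to\infty$. With respect to $g_m$, the sphere $S_\sigma(a)$ is umbilic, and its mean curvature at $x=a+\sigma n$ is
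\begin{equation}\label{h}
h(n)=\frac2{\sigma\phi^2}-\frac{2m\,x\cdot n}{\phi^3r^3}=c_\sigma+\frac{6m\,a\cdot n}{\sigma^3}+\Oo_\infty(\sigma^{-2-2\ve}).
\end{equation}
Here $c_\sigma=2/\sigma+\Oo(\sigma^{-2})$ is the constant mean curvature of $S_\sigma(0)$.
\end{lemma}

\begin{proof}
Umbilicity is conformally invariant, and the first equality is the conformal transformation law $h=\phi^{-2}(2/\sigma+4\,\partial_n\phi/\phi)$. It shows that $\sigma h$ is a smooth function of $n$ and of the small parameters $\mu=m/\sigma$ and $\xi=a/\sigma$, with
\[
\partial_\mu(\sigma h)\big|_{\mu=0}=-\frac2{|n+\xi|}-\frac{2(1+\xi\cdot n)}{|n+\xi|^3}=-4+6\,\xi\cdot n+\Oo(|\xi|^2).
\]
The difference $\sigma(h-c_\sigma)$ vanishes when $\mu=0$ and when $\xi=0$. By Taylor's theorem, it equals $6\mu\,\xi\cdot n+\Oo\big(\mu|\xi|(\mu+|\xi|)\big)$ in every $C^l(\Sph)$. Since $\mu$ and $\xi$ are $\Oo(\sigma^{-\ve})$, the claim follows.
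\end{proof}

\subsection{The slice}\label{slice}
Fix $m>0$ and $0<\ve\le1$. Let $\sigma_k=4^k$, and let $a_k\in\R^3$ be any sequence with $a_k=\Oo(\sigma_k^{1-\ve})$. We consider large $k$ only and abbreviate $\sigma=\sigma_k$, $a=a_k$, and $S=S_\sigma(a)$. With $h$ as in \eqref{h}, and with $\phi$ and $N$ evaluated at $a+\sigma n$, define a constant $H$ and functions $v,w$ on $\Sph$ by
\begin{equation}\label{def}
H=\max_{\Sph} h+\sigma^{-2-\ve},\qquad v=\sqrt{1-\frac{h^2}{H^2}},\qquad w=\frac{\phi^2}{N}\,v .
\end{equation}
Choose a smooth function $\chi$ supported in $[\frac34,\frac54]$ with $\chi(1)=0$ and $\chi'(1)=1$. For a large integer $k_0$, set
\begin{equation}\label{T}
T_k(a+\rho n)=\sigma\,\chi(\rho/\sigma)\,w(n)\quad(\rho\ge0,\ n\in\Sph),\qquad T=\sum_{k\ge k_0}T_k .
\end{equation}
The function $T_k$ is supported in $\{\sigma_k/2<r<2\sigma_k\}$, and these annuli are disjoint.

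To estimate $T$, note that $h$ and $H$ are both $2/\sigma+\Oo_\infty(\sigma^{-2})$. Hence
\[
w^2=\frac{\phi^4}{N^2}\,\frac{H+h}{H^2}\,(H-h)=\sigma\,(H-h)\,\big(1+\Oo_\infty(\sigma^{-1})\big).
\]
We have $H-h\ge\sigma^{-2-\ve}$ by definition and $H-h=\Oo_\infty(\sigma^{-2-\ve})$ by \eqref{h}. So $\sigma^{1+\ve}w^2$ is at least $\frac12$ and is bounded in every $C^l(\Sph)$, and we may take its square root. Together with \eqref{h}, this gives
\begin{equation}\label{w}
w=\Oo_\infty(\sigma^{-\frac{1+\ve}2}),\qquad w^2=\sigma(H-c_\sigma)-\frac{6m\,a\cdot n}{\sigma^2}+\Oo(\sigma^{-1-2\ve}).
\end{equation}
By scaling, $T=\Oo_\infty(r^{(1-\ve)/2})$. Thus the metric \eqref{graph} satisfies $g=g_m+\Oo_\infty(r^{-1-\ve})$, and it is positive definite everywhere if $k_0$ is large.

\subsection{The spheres are leaves}\label{leaves}
Along $S$, we have $T=0$ and $\nu_0=\phi^{-2}n$, so $N\,dT(\nu_0)=N\phi^{-2}w=v$. By Lemma~\ref{tilt}, $S$ is umbilic with respect to $g$, and its mean curvature is the constant
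\[
\frac h{\sqrt{1-v^2}}=H .
\]

It remains to check stability. The Ricci tensor of $g_m$ is $m\,r^{-3}\phi^{-2}(\delta-3\,dr^2)$, and that of $g$ differs from it by $\Oo(r^{-3-\ve})$. On $S$, we have $r/\sigma=1+o(1)$ and $\nu=\partial_r+o(1)$. The Ricci and scalar curvatures of $g$ therefore satisfy
\[
\Ric(\nu,\nu)=-2m\sigma^{-3}+o(\sigma^{-3}),\qquad R=o(\sigma^{-3}).
\]
Since $|A|^2=H^2/2$, the Gauss equation gives for the Gauss curvature $K$ of $S$
\[
2K=\tfrac12H^2+R-2\Ric(\nu,\nu)>\tfrac12H^2 .
\]
The estimate of Lichnerowicz \cite{Li} states that $\lambda_1\ge2\min K$ on any closed surface of positive curvature. Hence
\[
\lambda_1>\tfrac12H^2>|A|^2+\Ric(\nu,\nu),
\]
and $S$ is stable. By Theorem~\ref{foliation} with $s=\sigma/2$, it is a leaf of the CMC-foliation for all large $k$.

\subsection{The ADM-integrals}\label{adm}
Let $F(x)=T_k(x+a)=\sigma\chi(r/\sigma)\,w(x/r)$. Near $S_\sigma(0)$, we have $T=T_k$ and $dT^2=\Oo_\infty(\sigma^{-1-\ve})$. Translating $dT^2$ by $a$ changes it by $\Oo_1(|a|\,\sigma^{-2-\ve})$, and replacing $N$ by $1$ changes $g$ by $\Oo_1(\sigma^{-2-\ve})$. Thus
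\[
g=g_m-dF^2+\Oo_1(\sigma^{-1-2\ve})\qquad\text{near }S_\sigma(0).
\]
The function $F$ vanishes on $S_\sigma(0)$, so $\nabla F=wn$ and $\Delta F=\nabla^2F(n,n)+2w/\sigma$ there. Formula \eqref{flux} reduces to $U[-dF^2]=-2w^2n$. By \eqref{w} and \eqref{moments},
\[
\zA(\sigma)=-\frac{\sigma^2}{8\pi m}\int_{\Sph}w^2\,n\,dA+\Oo(\sigma^{1-2\ve})=a+\Oo(\sigma^{1-2\ve}).
\]

\subsection{The result}
Sections~\ref{slice} to~\ref{adm} prove the following theorem.

\begin{theorem}[Main theorem]\label{main}
Let $m>0$, $0<\ve\le1$, and $\sigma_k=4^k$. Let $a_k=\Oo(\sigma_k^{1-\ve})$ be any sequence in $\R^3$. The function $T=\Oo_\infty(r^{(1-\ve)/2})$ given by \eqref{def} and \eqref{T} defines a smooth spacelike graph in the Schwarzschild spacetime of mass $m$, and hence a vacuum initial data set, with the following properties.
\begin{enumerate}
\item The induced metric is asymptotically Schwarzschildean of order $1+\ve$ and has ADM-mass $m$.
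\item For all large $k$, the round sphere $S_{\sigma_k}(a_k)$ is a leaf of the CMC-foliation. Its Euclidean center is $a_k$.
\item The ADM-integrals satisfy $\zA(\sigma_k)=a_k+\Oo(\sigma_k^{1-2\ve})$.
\end{enumerate}
\end{theorem}

Two choices of the sequence give the two kinds of divergence found in \cite{CN}. Fix $0\ne u\in\R^3$.

\begin{example}[Oscillation at the critical order]
Let $\ve=1$ and $a_k=(-1)^ku$. Then $T$ is bounded and $g=g_m+\Oo_\infty(r^{-2})$. The Euclidean centers of the leaves and the ADM-integrals accumulate at both $u$ and $-u$. So this vacuum initial data set has neither a coordinate CMC- nor an ADM-center of mass.
\end{example}

\begin{example}[Escape to infinity]
Let $0<\ve<1$ and $a_k=\sigma_k^{1-\ve}u$. Then $g=g_m+\Oo_\infty(r^{-1-\ve})$. The Euclidean centers of the leaves are unbounded, and so are the ADM-integrals, because $\sigma_k^{1-2\ve}=o(|a_k|)$.
\end{example}

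\section{Vacuum slices with prescribed center of mass}\label{prescribed}
Convergence is a statement about all leaves, so a sequence of exact leaves does not suffice here. We use the following estimate of Ye \cite[\S1]{Ye}, see also \cite[\S1]{CT}. If $g=g_m+\Oo_4(r^{-2})$, the leaves have the form
\begin{equation}\label{ye}
\{a+\sigma(1+f(n))\,n:n\in\Sph\},\qquad |a|\le C,\qquad\|f\|_{C^2(\Sph)}\le C\sigma^{-2},
\end{equation}
where $a$ and $f$ depend on the large parameter $\sigma$. The Euclidean center of such a leaf is $a+\Oo(\sigma^{-1})$. Let $D$ denote the gradient on $\Sph$.

\begin{proposition}\label{hom}
Let $\tau\in C^\infty(\Sph)$ and $T=\tau(x/r)$ for large $r$. Both centers of mass of the graph of $T$ exist and are equal to
\[
z=-\frac1{8\pi m}\int_{\Sph}|D\tau|^2\,n\,dA .
\]
\end{proposition}

\begin{proof}
We have $g=g_m-dT^2+\Oo_\infty(r^{-3})$, $\partial_nT=0$, and $|\nabla T|^2=r^{-2}|D\tau|^2$. By \eqref{flux}, $U[-dT^2]=-2r^{-2}|D\tau|^2n$. Hence $\zA(\sigma)=z+\Oo(\sigma^{-1})$.

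Now shrink the leaf \eqref{ye} by the factor $\sigma$. The metric becomes \eqref{graph} with mass $\mu=m/\sigma$ and with $dT^2$ multiplied by $\kappa=\sigma^{-2}$. The rescaled mean curvature $\sigma H$ is a smooth function of $n$, $\mu$, $\xi=a/\sigma$, $\kappa$, and the $2$-jet of $f$. We expand it to first order in $\kappa$ and the jet of $f$, which are $\Oo(\sigma^{-2})$. The term of order zero is given by \eqref{h} with $\ve=1$. The first-order terms may be evaluated at $\mu=0$, $\xi=0$, with an error $\Oo(\sigma^{-3})$.

The term linear in $f$ is then the Euclidean one, $-(\Delta_{\Sph}+2)f$. For the term linear in $\kappa$, note that in the metric $\delta-\kappa\,dT^2$ the centered spheres have unit normal $\partial_r$ and area element $r\sqrt{r^2-\kappa|D\tau|^2}$. The logarithmic derivative of this at $r=1$ is $2+\kappa|D\tau|^2+\Oo(\kappa^2)$. Altogether,
\[
\sigma H=\sigma c_\sigma+\sigma^{-2}\big(6m\,a\cdot n+|D\tau|^2\big)-(\Delta_{\Sph}+2)f+\Oo(\sigma^{-3}).
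\]
Multiply by $n$ and integrate over $\Sph$. Since $H$ is constant and $(\Delta_{\Sph}+2)n=0$, we obtain $a=z+\Oo(\sigma^{-1})$ from \eqref{moments}.
\end{proof}

\begin{example}[Prescribed center]
Following \cite{CN}, take $\tau=s+s^2$ with $s=p\cdot n$ and $p\in\R^3$. Cut $T$ off at a large radius, so that its graph is spacelike everywhere. The odd part of $|D\tau|^2=(1+2s)^2(|p|^2-s^2)$ is $4s(|p|^2-s^2)$, and $\int_{\Sph}s^3n\,dA=\frac{4\pi}5|p|^2p$. By Proposition~\ref{hom}, both centers are equal to\footnote{The constant differs in sign and by a factor of two from the one in the December 2013 preprint version of \cite{CN}. This does not affect the conclusion.}
\[
z=-\frac4{15m}\,|p|^2p ,
\]
and every $z\in\R^3$ arises in this way. The graph is bounded, and its metric is asymptotically Schwarzschildean of the critical order $2$ with mass $m$.

The scalar curvature is $R=|\nabla^2T|^2-(\Delta T)^2+\Oo(r^{-5})$. Let $z\neq0$. On the two rays in the directions $\pm p$, the Hessian of $T$ has the eigenvalue $0$ and the double eigenvalue $-s(1+2s)r^{-2}$, where $s=\pm|p|$. There $R=-2s^2(1+2s)^2r^{-4}+\Oo(r^{-5})$, and the leading terms on the two rays differ. So both $R$ and its odd part decay exactly at the rate $r^{-4}$.
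\end{example}

\begin{thebibliography}{CN15}
\bibitem[ADM61]{ADM} R.~Arnowitt, S.~Deser, and C.~W. Misner, \emph{Coordinate invariance and energy expressions in general relativity}, Phys. Rev. \textbf{122} (1961), 997--1006.
\bibitem[Bar93]{Ba} R.~Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.
\bibitem[BE14]{BE} S.~Brendle and M.~Eichmair, \emph{Large outlying stable constant mean curvature spheres in initial data sets}, Invent. Math. \textbf{197} (2014), 663--682.
\bibitem[B\'O87]{BOM} R.~Beig and N.~\'O Murchadha, \emph{The Poincar\'e group as the symmetry group of canonical general relativity}, Ann. Physics \textbf{174} (1987), 463--498.
\bibitem[CM26]{CM} C.~Cederbaum and J.~Metzger, \emph{Geometrically defined asymptotic coordinates in General Relativity}, arXiv:2604.07168.
\bibitem[CN15]{CN} C.~Cederbaum and C.~Nerz, \emph{Explicit Riemannian manifolds with unexpectedly behaving center of mass}, Ann. Henri Poincar\'e \textbf{16} (2015), 1609--1631; arXiv:1312.6391.
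\bibitem[CS21]{CS} C.~Cederbaum and A.~Sakovich, \emph{On center of mass and foliations by constant spacetime mean curvature surfaces for isolated systems in General Relativity}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1901.00028.
\bibitem[CT14]{CT} P.-Y. Chan and L.-F. Tam, \emph{A note on center of mass}, arXiv:1402.1220.
\bibitem[EK22a]{EK} M.~Eichmair and T.~Koerber, \emph{Foliations of asymptotically flat manifolds by stable constant mean curvature spheres}, arXiv:2201.12081.
\bibitem[EK22b]{EKW} M.~Eichmair and T.~Koerber, \emph{The Willmore center of mass of initial data sets}, arXiv:2201.12077.
\bibitem[Hua09]{Hu} L.-H. Huang, \emph{On the center of mass of isolated systems with general asymptotics}, Classical Quantum Gravity \textbf{26} (2009), 015012.
\bibitem[HY96]{HY} G.~Huisken and S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. \textbf{124} (1996), 281--311.
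\bibitem[Lic58]{Li} A.~Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, Paris, 1958.
\bibitem[Ma11]{Ma} S.~Ma, \emph{Uniqueness of the foliation of constant mean curvature spheres in asymptotically flat 3-manifolds}, Pacific J. Math. \textbf{252} (2011), 145--179.
\bibitem[Met07]{Me} J.~Metzger, \emph{Foliations of asymptotically flat 3-manifolds by 2-surfaces of prescribed mean curvature}, J. Differential Geom. \textbf{77} (2007), 201--236.
\bibitem[Ner13]{Ne13} C.~Nerz, \emph{Time evolution of ADM and CMC center of mass in general relativity}, arXiv:1312.6274.
\bibitem[Ner15]{Ne15} C.~Nerz, \emph{Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1911--1946.
\bibitem[RT74]{RT} T.~Regge and C.~Teitelboim, \emph{Role of surface integrals in the Hamiltonian formulation of general relativity}, Ann. Physics \textbf{88} (1974), 286--318.
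\bibitem[Ye96]{Ye} R.~Ye, \emph{Foliation by constant mean curvature spheres on asymptotically flat manifolds}, in: Geometric Analysis and the Calculus of Variations, International Press, 1996, 369--383; arXiv:dg-ga/9709020.
\end{thebibliography}
\end{document}
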